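\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Spc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mon}{\mathcal{M}on}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spl}{\operatorname{Spl}}
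\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}

\title[Enriched $(\infty,n)$-categories]{Comparison of theories of enriched $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{18N65, 18D20, 18N60, 55U35}

\keywords{$(\infty,n)$-categories, enriched $\infty$-categories, $\Theta$-construction, unicity}

\begin{abstract}
In this paper we find all equivalences between homotopy theories of enriched higher categories. For any two presentably $E_n$-monoidal $\infty$-categories, we compute the space of equivalences between the corresponding $\infty$-categories of enriched $(\infty,n)$-categories. In particular, the base of enrichment can be recovered up to reversal. We then show that unicity is lost when $n=\infty$: there is a proper class of pairwise inequivalent theories of $(\infty,\infty)$-categories which are fixed by enrichment and contain all $(\infty,n)$-categories.
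\end{abstract}

\maketitle

\section{Introduction}

The $\Theta_n$-spaces of Rezk \cite{rezk} are built by iterating a single construction. Bergner and Rezk showed in \cite{br1}, \cite{br2} that this construction is enrichment, by connecting $\Theta_{n+1}$-spaces to categories enriched in $\Theta_n$-spaces with a chain of Quillen equivalences. The work of Gepner and Haugseng \cite{gh} allows the same step to be taken over any base. From a presentably $E_n$-monoidal $\infty$-category $\V$ one obtains, by enriching $n$ times, an $\infty$-category $\Cat_n(\V)$. Spaces give the $(\infty,n)$-categories, while other bases give spectral categories, dg categories, and the linear higher categories used in field theory.

Having these theories, one would like to know which of them are equivalent, and in how many ways. When the base is spaces, the answer is part of the unicity theorem of To\"en \cite{toen} and of Barwick and Schommer-Pries \cite{bsp}: the only self-equivalences are the $2^n$ ways of reversing cells. That computation depends on finding a rigid category of strict objects inside the theory, a method which has no analogue for a base such as spectra.

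In this paper, we answer the question for all bases and all $n$. Theorem \ref{main} gives a fiber sequence
\[ \coprod_{\varepsilon,s} \Eq_n(\V^{\varepsilon,s},\W) \rightarrow \Eq(\Cat_n(\V),\Cat_n(\W)) \rightarrow B^{n+1}\GL_1(\W). \]
The middle term is the space of all equivalences of $\infty$-categories; they are not assumed to preserve any structure. On the left are the $E_n$-monoidal equivalences between $\W$ and the various reversals of $\V$. Thus every comparison between two of these theories is a change of base together with a reversal of cells, and enrichment can be cancelled. Two things happen which cannot be seen over spaces. When $\V$ is a product, the top cells can be reversed in just one factor, and the automorphisms of the unit of $\W$ contribute higher homotopy. For example, the homotopy theory of dg categories over a commutative ring $R$ determines $R$. If $R$ is connected, its self-equivalences are given by opposites and automorphisms of $R$, together with a group $\pi_2=R^\times$. To our knowledge the theorem is new already for $n=1$ and ordinary monoidal categories.

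We then turn to the case $n=\infty$, where a theory should be unchanged by enrichment. There are two classical candidates, obtained by discarding or by inverting the cells above dimension $n$ and passing to the limit. These theories and others between them have been studied by Goldthorpe \cite{gol}, Henry and Loubaton \cite{hl}, Gepner and Heine \cite{ghe}, and Ozornova, Rovelli, and Walde \cite{orw1}, \cite{orw2}. Using the main theorem, we prove that every equivalence between such theories is a reversal (Theorem \ref{omegaeq}). We deduce that the inequivalent theories form a proper class (Theorem \ref{proper}). They can be chosen to agree on all objects below any given size, so no condition on objects of bounded size can restore unicity.

Several ideas in the proofs come from earlier work. Street \cite{street} recovered $\V$-profunctors from the $2$-category of $\V$-categories by characterizing their collages. We also work with collages, but we are given no non-invertible $2$-cells, and the heart of our argument is to find the collages without them. Restricting an equivalence to a dense category of shapes is the method of \cite{toen}, \cite{bsp}, and \cite{agg}; our shapes are those of the $\Theta$-construction, in the form given in \cite{gh}. Macpherson \cite{mac} proved a different uniqueness statement, for comparisons which are natural in the base.

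We should also say what is not done here. We extend the computation of equivalences in \cite{bsp}, but we do not give axioms which characterize the $\infty$-categories $\Cat_n(\V)$, and we do not classify the theories of $(\infty,\infty)$-categories.

The paper is organized as follows. Section 2 contains the background on enriched $\infty$-categories. In Section 3 we identify the equivalences which come from a change of base, and in Section 4 we remove the completeness condition. Section 5 shows that any equivalence preserves the direction of arrows after a partial reversal. We prove the main theorem in Section 6 and apply it to particular models in Section 7. Theories of $(\infty,\infty)$-categories are the subject of Section 8.

\section{Notation and background}

We write $\Spc$ for the $\infty$-category of spaces, $y$ for a Yoneda embedding, and $\Eq(\K,\K')$ for the space of equivalences between two $\infty$-categories. Initial objects are denoted by $\varnothing$. We often use that a retract of an initial object is initial, as is each summand of a coproduct which is initial.

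\subsection{Monoidal $\infty$-categories and splittings}

We think of a monoidal $\infty$-category $\V$ as a simplicial $\infty$-category $[m]\mapsto\V^m$. Its unit is $\one$, and $\GL_1(\V)$ is the group of automorphisms of $\one$. It is \emph{presentably monoidal} if it is presentable and $\otimes$ preserves colimits in each variable. Let $\Mon$ be the $\infty$-category of presentably monoidal $\infty$-categories and \emph{all} monoidal functors, whether or not they preserve colimits. It has finite products.

By Dunn additivity \cite[5.1.2.2]{ha}, a presentably $E_{k+1}$-monoidal $\infty$-category is an $E_k$-algebra in $\Mon$. It has $k+1$ directions of multiplication, each of which can be reversed. We number them so that the direction coming from $\Mon$ is the last, and write $\V^{\rev}$ for the result of reversing it. We write $\Eq_k$ for the space of $E_k$-monoidal equivalences. An $E_0$-monoidal $\infty$-category is one with a chosen unit object, so $\Eq_0$ is the space of pointed equivalences.

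\begin{definition}
A \emph{splitting} of $\V$ is a pair $s=(\V_+,\V_-)$ of full subcategories, closed under equivalences and under $\otimes$, such that
\begin{enumerate}
\item the coproduct functor $\V_+\times\V_-\rightarrow\V$ is an equivalence, and
\item $X\otimes Y$ and $Y\otimes X$ are initial for all $X$ in $\V_+$ and $Y$ in $\V_-$.
\end{enumerate}
The set of splittings is denoted by $\Spl(\V)$.
\end{definition}

Given a splitting, write $X\simeq X_+\amalg X_-$. Then $(X\otimes Y)_\pm\simeq X_\pm\otimes Y_\pm$, so the projections to $\V_\pm$ are localizations compatible with $\otimes$. If $\V$ is $E_{k+1}$-monoidal, it follows from \cite[2.2.1.9]{ha} that $\V\simeq\V_+\times\V_-$ as $E_{k+1}$-monoidal $\infty$-categories. We define
\[ \V^s=\V_+\times\V_-^{\rev}. \]
The two \emph{trivial} splittings, in which one of the factors is contractible, give $\V$ and $\V^{\rev}$.

\subsection{The $\Theta$-construction and flagged categories}

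Let $\pi\colon\Theta\V\rightarrow\Delta$ be the cartesian fibration classified by $\V$. Its objects are written $[m](X_1,\dots,X_m)$, and
\begin{equation}\label{thetamaps}
\Map\bigl([m](X),[p](Y)\bigr)\simeq\coprod_{\delta\colon[m]\rightarrow[p]}\ \prod_{i=1}^m\Map\bigl(X_i,\,Y_{\delta(i-1)+1}\otimes\cdots\otimes Y_{\delta(i)}\bigr).
\end{equation}
When $\otimes$ is the cartesian product, this is the $\Theta$-construction of \cite{rezk}. A monoidal functor $F$ is the same as a functor $\Theta F$ over $\Delta$ which preserves cartesian morphisms.

Let $A$ be a presheaf of spaces on $\Theta\V$, and write $\ob A=A([0])$. We call a point of $A([m](X))$ a \emph{cell}; it has $m+1$ \emph{vertices} in $\ob A$.

\begin{definition}
The presheaf $A$ is a \emph{flagged $\V$-category} if
\begin{enumerate}
\item for all $a,b\in\ob A$, the space of cells in $A([1](X))$ with vertices $a,b$ is represented, as a functor of $X$, by an object $A(a,b)$ of $\V$, and
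\item the Segal maps
\[ A([m](X_1,\dots,X_m))\rightarrow A([1](X_1))\times_{\ob A}\cdots\times_{\ob A}A([1](X_m)) \]
are equivalences.
\end{enumerate}
We write $\Fl(\V)$ for the $\infty$-category of such presheaves, and $\Fl_S(\V)$ for the fiber of $\ob\colon\Fl(\V)\rightarrow\Spc$ over $S$.
\end{definition}

Flagged $\V$-categories are equivalent to the categorical algebras of Gepner and Haugseng \cite[4.5.3]{gh}. We use the following standard facts. Except for (F3), they are from \cite[\S 4]{gh}.

\begin{enumerate}
\item[(F1)] The $\infty$-category $\Fl(\V)$ is presentable. The functor $\ob$ preserves colimits and is a cartesian fibration. Its cartesian morphisms are the fully faithful functors, and we call cartesian lifts \emph{restrictions}. The fiber over a point has an initial object $E^0$, whose endomorphism object is $\one$, and $E^0$ corepresents $\ob$.

\item[(F2)] For a set $S$, the forgetful functor $\Fl_S(\V)\rightarrow\V^{S\times S}$ has a left adjoint. The hom object from $a$ to $b$ in the free flagged category on a graph $G$ is
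\[ \coprod_{m\geq0}\ \coprod_{a=a_0,a_1,\dots,a_m=b}G(a_0,a_1)\otimes\cdots\otimes G(a_{m-1},a_m). \]

\item[(F3)] There is a large $\V$-category whose objects are those of $\V$, such that functors from $A$ to it are \emph{right $A$-modules}: families of objects $N(a)$ with a coherent action $N(a)\otimes A(a,b)\rightarrow N(b)$. For any object $a$ of $A$ and $Z$ of $\V$, composition makes $Z\otimes A(a,-)$ a right module. See \cite[\S 6]{hinich}, and \cite{mac}, \cite{heine} for the agreement of the definitions of enrichment.

\item[(F4)] A monoidal functor $F\colon\V\rightarrow\W$ induces a \emph{change of base} $F_*$, which keeps the objects and applies $F$ to the hom objects. There is an \emph{external product}
\[ \boxtimes\colon\prod_{i=1}^r\Fl(\V_i)\rightarrow\Fl\Bigl(\prod_{i=1}^r\V_i\Bigr),\qquad \boxtimes(A_1,\dots,A_r)(x)=\prod_{i=1}^rA_i(x_i), \]
where the $x_i\in\Theta\V_i$ are the components of $x$. These make $\Fl$ a lax symmetric monoidal functor on $(\Mon,\times)$, and $\ob$ a monoidal transformation.

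\item[(F5)] There are equivalences $\Fl(\V\times\W)\simeq\Fl(\V)\times_\Spc\Fl(\W)$ and $\op\colon\Fl(\V)\simeq\Fl(\V^{\rev})$ over $\Spc$, compatible with the structure in (F4). Here $(\op A)(a,b)=A(b,a)$.
\end{enumerate}

In terms of presheaves, $F_*$ is the left Kan extension $(\Theta F)_!$. Indeed, since $\Theta F$ preserves cartesian morphisms, this Kan extension is computed fiberwise over $\Delta$, where it takes the presheaf represented by $A(a,b)$ to the one represented by $F(A(a,b))$.

By (F4), if $\V$ is presentably $E_{k+1}$-monoidal, then $\Fl(\V)$ is $E_k$-monoidal with unit $E^0$. By (F5), each splitting $s$ gives an $E_k$-monoidal equivalence
\[ \rho_s\colon\Fl(\V)\simeq\Fl(\V_+)\times_\Spc\Fl(\V_-)\xrightarrow{\id\times\op}\Fl(\V_+)\times_\Spc\Fl(\V_-^{\rev})\simeq\Fl(\V^s), \]
which we call a \emph{partial reversal}.

\subsection{Completeness}

Let $E^1$ be the restriction of $E^0$ along $\{0,1\}\rightarrow\ast$. A flagged category is \emph{complete} if it is local with respect to $E^1\rightarrow E^0$. The complete objects form the $\infty$-category $\Cat(\V)$ of \emph{$\V$-categories}, and we write $L\colon\Fl(\V)\rightarrow\Cat(\V)$ for the localization. We need the following results from \cite[\S 5]{gh}.

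\begin{enumerate}
\item[(F6)] The map $A\rightarrow LA$ is fully faithful and surjective on $\pi_0\ob$. A functor between complete categories with these two properties is an equivalence.

\item[(F7)] If $\V$ is presentably $E_{k+1}$-monoidal, then $L$ is an $E_k$-monoidal localization and $\Cat(\V)$ is presentably $E_k$-monoidal. Its unit $U=LE^0$ satisfies $\Map(U,U)\simeq\ob U\simeq B\GL_1(\V)$.
\end{enumerate}

For $\V$ presentably $E_n$-monoidal, we can therefore define $\Cat_0(\V)=\V$ and $\Cat_{j+1}(\V)=\Cat(\Cat_j(\V))$ for $j<n$. The $\infty$-category $\Cat_j(\V)$ is $E_{n-j}$-monoidal, and it retains the first $n-j$ directions of $\V$. The $\infty$-category $\Cat_n(\Spc)$ is the one presented by $\Theta_n$-spaces \cite{br2}, \cite{rect}.

\section{Chains and change of base}

In this section we show that change of base loses no information, and we characterize the equivalences which it produces.

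For $x=[m](X_1,\dots,X_m)$, let $\ch(x)$ be the free flagged category on the graph with vertices $0,\dots,m$, with $X_i$ as the edge from $i-1$ to $i$, and with all other edges initial. We call it a \emph{chain}. The chains $\Sigma X=\ch([1](X))$ are called \emph{arrows}. Every chain is obtained by gluing arrows end to end along copies of $E^0$.

\begin{lemma}\label{chain}
There is an equivalence $\Map(\ch(x),A)\simeq A(x)$, natural in $A$, which makes $\ch$ a functor. The corresponding map $y(x)\rightarrow\ch(x)$ is a monomorphism of presheaves, whose image consists of the cells with weakly increasing vertices. Consequently, the functor
\[ (\ch,\pi)\colon\Theta\V\rightarrow\Fl(\V)\times_\Spc\Delta \]
is fully faithful, where $\Delta\rightarrow\Spc$ sends $[m]$ to the set $\{0,\dots,m\}$.
\end{lemma}

\begin{proof}
The generators form a cell of $\ch(x)$, and evaluation at this cell is a map $\Map(\ch(x),A)\rightarrow A(x)$ over $(\ob A)^{m+1}$. Over $(a_0,\dots,a_m)$ both fibers are $\prod_i\Map(X_i,A(a_{i-1},a_i))$, and the map is the adjunction equivalence of (F2). Also by (F2), composition of the generators is an equivalence $X_{i+1}\otimes\cdots\otimes X_j\rightarrow\ch(x)(i,j)$ whenever $i\leq j$. Comparison with \eqref{thetamaps} gives the second claim, and the third is a restatement of it.
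\end{proof}

\begin{prop}\label{faithful}
Let $\V_1,\dots,\V_r,\W$ be presentably monoidal, with $r\geq0$. The map
\[ \Map_{\Mon}\Bigl(\prod_i\V_i,\W\Bigr)\rightarrow\Map\Bigl(\prod_i\Fl(\V_i),\Fl(\W)\Bigr),\qquad F\mapsto F_*\circ\boxtimes, \]
is a monomorphism of spaces.
\end{prop}

\begin{proof}
If $r=0$, the source is contractible, and it maps to the component of $E^0$. This component is contractible because $\Map(E^0,E^0)\simeq\ob E^0$ is a point.

Suppose that $r\geq1$. Let $\V=\prod_i\V_i$, and for $x$ in $\Theta\V$ let $d(x)=(\ch(x_1),\dots,\ch(x_r))$. By Lemma \ref{chain}, the functor $A\mapsto(\boxtimes A)(x)$ on $\prod_i\Fl(\V_i)$ is corepresented by $d(x)$. Let $F,G\colon\V\rightarrow\W$ be monoidal functors. Using first the adjunction between $(\Theta F)_!$ and $(\Theta F)^*$, and then the Yoneda lemma in the variable $A$, we obtain
\[ \Nat(F_*\boxtimes,G_*\boxtimes)\simeq\int_{x\in\Theta\V}\bigl(G_*\boxtimes d(x)\bigr)(\Theta F(x))\simeq\Nat(y\circ\Theta F,\,G_*\boxtimes d). \]

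If $x$ lies over $[m]$, then $G_*\boxtimes d(x)$ has object set $\{0,\dots,m\}^r$. As in Lemma \ref{chain}, the canonical map $y(\Theta G(x))\rightarrow G_*\boxtimes d(x)$ is a monomorphism, and its image consists of the cells whose vertices are diagonal and weakly increasing. Now any transformation $y\circ\Theta F\rightarrow G_*\boxtimes d$ sends the vertex $i$ to $(i,\dots,i)$, by naturality for the $i$th map $[0]\rightarrow x$. It therefore factors uniquely through $y\circ\Theta G$. We conclude that left Kan extension gives an equivalence
\[ \Nat(\Theta F,\Theta G)\rightarrow\Nat(F_*\boxtimes,G_*\boxtimes). \]

The same naturality shows that every transformation $\Theta F\rightarrow\Theta G$ lies over the identity of $\Delta$, so that the left-hand side is the space of monoidal transformations. Thus $F\mapsto F_*\circ\boxtimes$ is fully faithful as a functor of $\infty$-categories, and we obtain the proposition by passing to maximal subgroupoids.
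\end{proof}

\begin{cor}\label{ekfaithful}
Let $\V$ and $\W$ be presentably $E_{k+1}$-monoidal. The map
\[ \Eq_{k+1}(\V,\W)\rightarrow\Eq_k(\Fl(\V),\Fl(\W)) \]
is a monomorphism. Its image consists of the equivalences whose underlying functor is equivalent to $F_*$ for some monoidal equivalence $F$.
\end{cor}

\begin{proof}
By Proposition \ref{faithful}, the map of $\infty$-operads defined by $\Fl$ is a monomorphism on all mapping spaces. A map of $E_k$-algebras is a natural transformation between maps of $\infty$-operads, and a space of natural transformations is a limit of mapping spaces. Hence $\Fl$ is a monomorphism on spaces of maps of $E_k$-algebras, and such a map lifts exactly when all of its components do. The components are tuples of copies of the underlying functor. Finally, if the underlying functor is $F_*$, then the underlying monoidal functor of the lift is equivalent to $F$, so it is an equivalence.
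\end{proof}

An equivalence $\Phi\colon\Fl(\V)\rightarrow\Fl(\W)$ which preserves $E^0$ commutes with $\ob$, by (F1). It thus induces equivalences $\Fl_S(\V)\simeq\Fl_S(\W)$ which commute with restrictions. We abbreviate $\Fl_{\{0,1\}}$ to $\Fl_2$.

\begin{definition}
Such an equivalence $\Phi$ is \emph{oriented} if it carries the full subcategory of arrows in $\Fl_2(\V)$ onto the full subcategory of arrows in $\Fl_2(\W)$.
\end{definition}

\begin{prop}\label{oriented}
An equivalence $\Phi$ preserving $E^0$ is oriented if and only if it is equivalent to $F_*$ for some monoidal equivalence $F\colon\V\rightarrow\W$.
\end{prop}

\begin{proof}
We have $F_*\Sigma X\simeq\Sigma FX$, so $F_*$ is oriented. Conversely, suppose that $\Phi$ is oriented. Then $\Phi$ and its inverse preserve chains, along with the numbering of their objects. By Lemma \ref{chain}, $\Phi\times\id_\Delta$ restricts to an equivalence $\Theta\V\rightarrow\Theta\W$ over $\Delta$. An equivalence over $\Delta$ preserves cartesian morphisms, so it is $\Theta F$ for a monoidal equivalence $F$, and $\Phi\circ\ch\simeq\ch\circ\,\Theta F$. Then
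\[ (\Phi A)(\Theta F(x))\simeq\Map(\Phi\ch(x),\Phi A)\simeq A(x), \]
naturally in $A$ and $x$. Hence $\Phi$ is inverse to $(\Theta F)^*$, which is to say that $\Phi\simeq F_*$.
\end{proof}

\section{Comparison between complete and flagged categories}

We would like to apply the previous section to equivalences between the $\infty$-categories $\Cat(\V)$. The first step is to see that the unit can be recognized without any extra structure.

\begin{prop}\label{unit}
Let $\V$ be presentably monoidal.
\begin{enumerate}
\item Up to equivalence, $U$ is the only non-initial object of $\Cat(\V)$ which maps to every non-initial object and has a connected space of endomorphisms.
\item If $\Cat(\V)$ is equivalent to a product of two $\infty$-categories, then exactly one of them is contractible.
\end{enumerate}
\end{prop}

\begin{proof}
A $\V$-category $C$ is initial if and only if $\ob C\simeq\Map(U,C)$ is empty. Together with (F7), this shows that $U$ has the properties in (1). If $U'$ has them too, then there are maps $U\rightarrow U'$ and $U'\rightarrow U$, and both composites are homotopic to identities.

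For (2), write $U=(U_1,U_2)$, and suppose that the first factor has a non-initial object $C$. Then $U$ maps to $(C,\varnothing)$, so $(\varnothing,U_2)$ maps to the empty $\V$-category, and $U_2$ is initial. If the second factor also had a non-initial object, then $U_1$ would be initial as well, which is impossible. The factors are not both contractible, since $U$ is not initial.
\end{proof}

\begin{prop}\label{flagged}
Let $k\geq0$, and let $\V$ and $\W$ be presentably $E_{k+1}$-monoidal. Localization induces an equivalence
\[ \Eq_k(\Fl(\V),\Fl(\W))\rightarrow\Eq_k(\Cat(\V),\Cat(\W)). \]
\end{prop}

\begin{proof}
An $E_k$-monoidal equivalence $\Fl(\V)\rightarrow\Fl(\W)$ preserves $E^0$ and restrictions, hence the map $E^1\rightarrow E^0$, and hence complete objects. It therefore descends to the $E_k$-monoidal localizations.

To construct an inverse, we rebuild $\Fl(\V)$ from $\K=\Cat(\V)$. There is a unique colimit-preserving $E_k$-monoidal functor $\Spc\rightarrow\K$, namely $X\mapsto X\otimes U$. So the $\infty$-category $\Spc\times_\K\Fun([1],\K)$ of maps $X\otimes U\rightarrow C$ is $E_k$-monoidal, naturally for $E_k$-monoidal equivalences of $\K$. We can view its objects as triples $(X,C,f)$ with $f\colon X\rightarrow\Map(U,C)$. Let $\K^\flat$ be the full subcategory on which $f$ is surjective on components.

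Applying $L$ to the counit $\ob(A)\otimes E^0\rightarrow A$ defines an $E_k$-monoidal functor from $\Fl(\V)$ to the $\infty$-category of triples. It has a right adjoint, which sends $(X,C,f)$ to the restriction $f^*C$. The unit of the adjunction is an equivalence, since $A\rightarrow LA$ is fully faithful. The counit is given by the fully faithful functor $L(f^*C)\rightarrow C$, which by (F6) is an equivalence exactly when $f$ is surjective on components. We obtain an $E_k$-monoidal equivalence $\Fl(\V)\simeq\K^\flat$.

Thus $E_k$-monoidal equivalences extend from $\Cat$ to $\Fl$. The equivalence $\Fl(\V)\simeq\K^\flat$ is natural for $E_k$-monoidal equivalences of $\Fl(\V)$, so descending and then extending is the identity. It identifies $L$ with the projection $\K^\flat\rightarrow\K$, which is natural for those of $\K$, so extending and then descending is the identity.
\end{proof}

\section{Arrows and splittings}

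Throughout this section, $\V$ and $\W$ are presentably monoidal, and $\Phi\colon\Fl(\V)\rightarrow\Fl(\W)$ is an equivalence which preserves $E^0$. Our goal is the following result.

\begin{theorem}\label{splitting}
There is a unique splitting $s$ of $\V$ such that $\Phi\circ\rho_s^{-1}$ is oriented.
\end{theorem}

The difficulty is that $\Phi$ has no evident effect on hom objects. We get at them through operations on $\Fl_2$ which are defined by colimits and restrictions, and with which $\Phi$ must therefore commute.

Let $\sigma\colon\Fl_2\rightarrow\Fl_2$ interchange the two objects, and let
\[ \Gamma(X,Y)=\Sigma X\amalg\sigma\Sigma Y, \]
the coproduct being taken in $\Fl_2$. This is the free flagged category with an edge $X$ from $0$ to $1$ and an edge $Y$ from $1$ to $0$. Say that an object of $\Fl_2$ has \emph{trivial ends} if its restriction to each of its two objects is $E^0$. Given $C$ and $D$ in $\Fl_2$, form the pushout along $E^0$ which glues the object $1$ of $C$ to the object $0$ of $D$. It has three objects, and we write $C\ast D$ for its restriction to the two which were not glued. By (F2), arrows have trivial ends, and
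\begin{equation}\label{star}
\begin{aligned}
\Sigma X\ast\Sigma Y&\simeq\Sigma(X\otimes Y), &\qquad \Sigma X\ast\sigma\Sigma Y&\simeq\Sigma\varnothing,\\
\sigma\Sigma X\ast\sigma\Sigma Y&\simeq\sigma\Sigma(Y\otimes X), &\qquad \sigma\Sigma X\ast\Sigma Y&\simeq\Sigma\varnothing.
\end{aligned}
\end{equation}
Here $\Sigma\varnothing$ is the initial object of $\Fl_2$. The equivalence $\Phi$ preserves $\sigma$, $\ast$, and the property of having trivial ends.

\begin{lemma}\label{retract}
If $D$ has trivial ends, then $C(0,1)\otimes D(0,1)$ is a retract of $(C\ast D)(0,1)$.
\end{lemma}

\begin{proof}
Rename the objects of $D$ as $1$ and $2$, and let $P$ be the pushout, so that $(C\ast D)(0,1)=P(0,2)$. Consider the right $C$-module $C(0,-)$ and the right $D$-module $C(0,1)\otimes D(1,-)$. Since the unit $\one\rightarrow D(1,1)$ is an equivalence, they agree at the object $1$. By (F3) and the universal property of $P$, they are the restrictions of a right $P$-module $N$, with $N(2)=C(0,1)\otimes D(1,2)$. Composing in $P$, and then acting on the identity $\one\rightarrow C(0,0)=N(0)$, gives maps
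\[ C(0,1)\otimes D(1,2)\rightarrow P(0,2)\rightarrow N(2). \]
By associativity of the action, the composite can be computed by acting first with $C(0,1)$ and then with $D(1,2)$. It is therefore the identity.
\end{proof}

Define functors $a,b\colon\V\rightarrow\W$ by
\[ aX=(\Phi\Sigma X)(0,1),\qquad bX=(\Phi\Sigma X)(1,0). \]
Define $a',b'\colon\W\rightarrow\V$ in the same way from $\Phi^{-1}$.

\begin{lemma}\label{free}
The natural map $\Gamma(aX,bX)\rightarrow\Phi\Sigma X$ is an equivalence, and $a$ and $b$ preserve finite coproducts.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be objects of $\V$. Applying $\Phi$ to \eqref{star}, we find that $\Phi\Sigma X\ast\sigma\Phi\Sigma X'$ and $\sigma\Phi\Sigma X\ast\Phi\Sigma X'$ are initial. All four factors have trivial ends, so Lemma \ref{retract} gives
\[ aX\otimes bX'\simeq\varnothing\simeq bX\otimes aX'. \]
Taking $X'=X$ and using (F2), we see that $\Gamma(aX,bX)$ has trivial ends, and that its other two hom objects are $aX$ and $bX$. The map to $\Phi\Sigma X$ is thus an equivalence on all four hom objects.

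Since $\Phi$, $\Sigma$, and $\Gamma$ preserve coproducts, we have
\[ \Phi\Sigma(X\amalg X')\simeq\Gamma(aX\amalg aX',\,bX\amalg bX'). \]
The two tensor products of these edges are again initial, so the hom objects between $0$ and $1$ are the edges themselves. Lastly, $a$ and $b$ preserve initial objects because $\Phi$ does.
\end{proof}

\begin{lemma}\label{identity}
The functors $b'a$, $a'b$, $ba'$, and $ab'$ are constant at initial objects, and there are natural equivalences
\[ X\simeq a'aX\amalg b'bX,\qquad Z\simeq aa'Z\amalg bb'Z \]
for $X$ in $\V$ and $Z$ in $\W$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{free} to $\Phi$ and then to $\Phi^{-1}$, we obtain natural equivalences
\[ \Sigma X\simeq\Phi^{-1}(\Sigma aX\amalg\sigma\Sigma bX)\simeq\Gamma(a'aX\amalg b'bX,\ b'aX\amalg a'bX). \]
The hom object from $1$ to $0$ is initial on the left. On the right it has $b'aX$ and $a'bX$ as summands, by (F2), so these objects are initial. The right-hand side is then $\Sigma(a'aX\amalg b'bX)$, and we get the first formula from the hom objects from $0$ to $1$. The remaining claims follow by interchanging $\Phi$ and $\Phi^{-1}$.
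\end{proof}

We can now assemble the splitting.

\begin{proof}[Proof of Theorem \ref{splitting}]
Let $\V_+$ consist of the objects $X$ with $bX$ initial, and $\V_-$ of those with $aX$ initial. Thus $\Phi\Sigma X\simeq\Sigma aX$ for $X$ in $\V_+$, and $\Phi\Sigma Y\simeq\sigma\Sigma bY$ for $Y$ in $\V_-$.

By Lemma \ref{identity}, $a'$ takes values in $\V_+$ and $b'$ takes values in $\V_-$, so we have a functor
\[ (a'a,b'b)\colon\V\rightarrow\V_+\times\V_-. \]
Following it by the coproduct gives the identity, by the same lemma. For the other composite, let $X$ be in $\V_+$ and $Y$ in $\V_-$. Then $b'bX$ and $a'aY$ are initial, so $a'aX\simeq X$ and $b'bY\simeq Y$ naturally. Since all four functors preserve finite coproducts, $(a'a,b'b)$ sends $X\amalg Y$ to $(X,Y)$. Hence the coproduct $\V_+\times\V_-\rightarrow\V$ is an equivalence.

Next we consider tensor products, using \eqref{star}. With $X$ and $Y$ as before,
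\[ \Phi\Sigma(X\otimes Y)\simeq\Sigma aX\ast\sigma\Sigma bY\qquad\text{and}\qquad\Phi\Sigma(Y\otimes X)\simeq\sigma\Sigma bY\ast\Sigma aX \]
are initial, so $X\otimes Y$ and $Y\otimes X$ are initial. For $X'$ in $\V_+$ and $Y'$ in $\V_-$, we have
\[ \Phi\Sigma(X\otimes X')\simeq\Sigma(aX\otimes aX')\qquad\text{and}\qquad\Phi\Sigma(Y\otimes Y')\simeq\sigma\Sigma(bY'\otimes bY), \]
so both subcategories are closed under $\otimes$. Thus $s=(\V_+,\V_-)$ is a splitting.

The functor $\rho_s^{-1}$ takes the arrow on an object $(X,Y)$ of $\V^s$ to $\Sigma X\amalg\sigma\Sigma Y$, and $\Phi$ takes this to the arrow $\Sigma(aX\amalg bY)$. Every arrow $\Sigma Z$ of $\Fl_2(\W)$ arises in this way, with $(X,Y)=(a'Z,b'Z)$, by Lemma \ref{identity}. Hence $\Phi\rho_s^{-1}$ is oriented.

Finally, suppose that $t$ is any splitting with $\Phi\rho_t^{-1}$ oriented, and decompose an object $X$ according to $t$. Since $\rho_t\Sigma X\simeq\Gamma(X_+,X_-)$, we have $\Phi\Sigma X\simeq\Gamma(Z_+,Z_-)$, where $Z_\pm$ is initial if and only if $X_\pm$ is. By (F2), $bX$ is initial if and only if $Z_-$ is, and $aX$ is initial if and only if $Z_+$ is. It follows that $t=s$.
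\end{proof}

\section{Equivalences between theories of enriched $(\infty,n)$-categories}

In this section we combine the results above, first for a single enrichment and then for $n$ of them.

\begin{theorem}\label{step}
Let $k\geq0$, and let $\V$ and $\W$ be presentably $E_{k+1}$-monoidal. Partial reversal followed by change of base defines an equivalence
\[ \coprod_{s\in\Spl(\V)}\Eq_{k+1}(\V^s,\W)\rightarrow\Eq_k(\Cat(\V),\Cat(\W)). \]
\end{theorem}

\begin{proof}
By Proposition \ref{flagged}, we can replace the target by $\Eq_k(\Fl(\V),\Fl(\W))$. Being oriented is a property of the underlying pointed functor, invariant under homotopy. So Theorem \ref{splitting} partitions this space into unions of components indexed by $\Spl(\V)$. Composition with the $E_k$-monoidal equivalence $\rho_s$ identifies the part indexed by $s$ with the space of oriented equivalences in $\Eq_k(\Fl(\V^s),\Fl(\W))$. By Proposition \ref{oriented} and Corollary \ref{ekfaithful}, that space is $\Eq_{k+1}(\V^s,\W)$.
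\end{proof}

Let $\V$ be presentably $E_n$-monoidal. Given $\varepsilon\in\{\pm\}^{n-1}$ and $s\in\Spl(\V)$, let $\V^{\varepsilon,s}$ be obtained from $\V^s$ by reversing each direction $j<n$ for which $\varepsilon_j=-$.

\begin{theorem}\label{main}
Let $n\geq1$, and let $\V$ and $\W$ be presentably $E_n$-monoidal. There is a fiber sequence
\[ \coprod_{\varepsilon\in\{\pm\}^{n-1}}\ \coprod_{s\in\Spl(\V)}\Eq_n(\V^{\varepsilon,s},\W)\rightarrow\Eq(\Cat_n(\V),\Cat_n(\W))\rightarrow B^{n+1}\GL_1(\W). \]
The first map sends $(\varepsilon,s,F)$ to the equivalence which reverses the $j$-cells for $\varepsilon_j=-$, reverses the $n$-cells in the factor $\V_-$, and then changes the base along $F$.
\end{theorem}

\begin{proof}
Let $U_j$ denote the unit of $\Cat_j(\W)$. By Proposition \ref{unit}(1), any equivalence $\Cat_n(\V)\rightarrow\Cat_n(\W)$ sends the unit to an object equivalent to $U_n$. Evaluation at the unit is therefore a map
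\[ \Eq(\Cat_n(\V),\Cat_n(\W))\rightarrow B\Aut(U_n) \]
with fiber $\Eq_0(\Cat_n(\V),\Cat_n(\W))$. By (F7) we have $\Aut(U_{j+1})\simeq B\Aut(U_j)$, and $\Aut(U_0)=\GL_1(\W)$. So the base is $B^{n+1}\GL_1(\W)$.

It remains to compute the fiber. Let $0\leq k<n-1$ and $j=n-k-1$. By Proposition \ref{unit}(2), $\Cat_j(\V)$ has exactly two splittings, the trivial ones. Moreover $\Cat_j(\V)^{\rev}=\Cat_j(\V')$, where $\V'$ is $\V$ with direction $k+1$ reversed. Theorem \ref{step} then shows that $\Eq_k(\Cat_{j+1}(\V),\Cat_{j+1}(\W))$ is equivalent to
\[ \Eq_{k+1}(\Cat_j(\V),\Cat_j(\W))\amalg\Eq_{k+1}(\Cat_j(\V'),\Cat_j(\W)). \]
Applying this formula for $k=0,\dots,n-2$ in turn produces the signs $\varepsilon$. One more application of Theorem \ref{step}, with $k=n-1$, produces the splitting $s$, since reversing a direction does not change the set of splittings.
\end{proof}

\section{Consequences for models of $(\infty,n)$-categories}

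We now work out what Theorem \ref{main} says for the most common bases. The base of the fiber sequence is connected, so we have the following cancellation law.

\begin{cor}
The $\infty$-categories $\Cat_n(\V)$ and $\Cat_n(\W)$ are equivalent if and only if $\W$ is $E_n$-monoidally equivalent to some $\V^{\varepsilon,s}$. If $\V$ is symmetric monoidal, this happens if and only if $\V$ and $\W$ are $E_n$-monoidally equivalent.
\end{cor}

The second statement holds because a symmetric monoidal $\infty$-category is equivalent to each of its reversals. Next we take the monoidal structures to be cartesian, as they are for the cartesian presentations of \cite{rezk}, \cite{br2}.

\begin{cor}\label{cartesian}
If $\V$ and $\W$ are presentable and cartesian closed, then
\[ \Eq(\Cat_n(\V),\Cat_n(\W))\simeq\{\pm\}^{n-1}\times\Spl(\V)\times\Eq(\V,\W). \]
\end{cor}

\begin{proof}
The unit of $\W$ is terminal, so $\GL_1(\W)$ is trivial. Each $\V^{\varepsilon,s}$ is $\V$ with its cartesian structure, and an equivalence between cartesian monoidal $\infty$-categories is $E_n$-monoidal in a unique way.
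\end{proof}

\begin{example}
For $\V=\W=\Spc$ there are two splittings and $\Eq(\Spc,\Spc)$ is contractible. We recover the $2^n$ self-equivalences of \cite{toen} and \cite{bsp}. For $\V=\W=\Spc\times\Spc$ and $n=1$ there are eight. An object here is a pair of $\infty$-categorical structures on one space of objects; we can reverse either structure, or interchange the two.
\end{example}

\begin{cor}\label{rings}
Let $R$ and $R'$ be commutative ring spectra, and let $I$ be the set of idempotents in $\pi_0R$. The space $\Eq(\Cat_n(\Mod_R),\Cat_n(\Mod_{R'}))$ fibers over $B^{n+1}\GL_1(R')$, with fiber
\[ \{\pm\}^{n-1}\times I\times\{\text{equivalences of $E_{n+1}$-rings }R\rightarrow R'\}. \]
\end{cor}

\begin{proof}
A splitting of $\Mod_R$ is determined by the decomposition of its unit, and so splittings correspond to idempotents. The functor $R\mapsto\Mod_R$ is fully faithful from $E_{n+1}$-rings to presentably $E_n$-monoidal stable $\infty$-categories and colimit-preserving functors \cite[7.1.2.6]{ha}.
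\end{proof}

\begin{example}
For the sphere spectrum $\mathbb S$, we find that the space of self-equivalences of spectral $(\infty,n)$-categories has $2^n$ components, each equivalent to $B^{n+1}\GL_1(\mathbb S)$.

If $R$ and $R'$ are ordinary commutative rings, then the equivalences of $E_{n+1}$-rings form the set of ring isomorphisms. The theory $\Cat_n(\Mod_R)$ therefore determines $R$. When $R$ has exactly two idempotents, its self-equivalences have components indexed by $\{\pm\}^n\times\Aut(R)$, and each component is a $K(R^\times,n+1)$. For $n=1$, this theory is that of dg categories over $R$ up to quasi-equivalence \cite{rect}.
\end{example}

\section{Theories of $(\infty,\infty)$-categories}

Let $\Cat_\omega$ be the $\infty$-category of complete Segal presheaves on $\Theta=\bigcup_n\Theta_n$. It is the limit of the $\Cat_n(\Spc)$ along the functors which discard the non-invertible top cells. We recall some of its properties from \cite{gol} and \cite{lou}. It is presentable and cartesian closed, and $\Cat_\omega\simeq\Cat(\Cat_\omega)$. It contains each $\Cat_n(\Spc)$. It also contains $\Theta$ as a dense full subcategory, whose objects have no nontrivial automorphisms, and it is generated under colimits by the cells $C_k=\Sigma^k(\ast)$. Each sequence $\varepsilon\in\{\pm\}^\omega$ gives an involution $\op_\varepsilon$, induced by an automorphism of $\Theta$, which reverses the $j$-cells for $\varepsilon_j=-$.

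By the \emph{iterated hom objects} of $X$ we mean $X$, its hom objects, their hom objects, and so on.

\begin{definition}
A \emph{theory of $(\infty,\infty)$-categories} is a full subcategory $\T$ of $\Cat_\omega$ such that
\begin{enumerate}
\item $\T$ consists of the local objects for some set of maps,
\item $\T$ contains all spaces, and
\item an object belongs to $\T$ if and only if all of its hom objects do.
\end{enumerate}
\end{definition}

By (2) and (3), a theory contains all $(\infty,n)$-categories for every $n$. The next lemma says that it is a cartesian fixed point of enrichment.

\begin{lemma}\label{closed}
Any theory $\T$ is cartesian closed, and $\T\simeq\Cat(\T)$.
\end{lemma}

\begin{proof}
We show that $\Fun(B,X)$ is in $\T$ whenever $X$ is. Since $\T$ is closed under limits, it suffices to take $B=C_k$, and we use induction on $k$. The case $k=0$ is trivial. Rezk's decomposition of a product of two suspensions \cite[\S 4]{rezk} shows that the hom object from $F$ to $G$ in $\Fun(\Sigma B,X)$ is
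\[ X(F0,G0)\times_{\Fun(B,X(F0,G1))}X(F1,G1). \]
For $B=C_k$ this object is in $\T$ by the inductive hypothesis, so $\Fun(C_{k+1},X)$ is in $\T$ by (3). The second claim is now a restatement of (3).
\end{proof}

\subsection{Equivalences between theories}

\begin{theorem}\label{omegaeq}
For any two theories $\T$ and $\T'$, the space $\Eq(\T,\T')$ is discrete, and its points are the restrictions of those $\op_\varepsilon$ which carry $\T$ onto $\T'$.
\end{theorem}

\begin{proof}
By Lemma \ref{closed} and Proposition \ref{unit}(2), $\T$ has only the trivial splittings. By Corollary \ref{cartesian}, any equivalence $\Phi\colon\T\rightarrow\T'$ is then a change of base along an equivalence $\Phi_1\colon\T\rightarrow\T'$, possibly preceded by reversal of the $1$-cells. Record this choice by a sign $\varepsilon_1$. Repeating with $\Phi_1$ in place of $\Phi$, and so on, we obtain a sequence $\varepsilon$.

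We claim that $\Phi$ agrees with $\op_\varepsilon$ on $\Cat_n(\Spc)$ for each $n$. For $n=0$, this holds because $\Phi$ preserves colimits and the terminal object. The claim for $\Phi$ and $n+1$ follows from the claim for $\Phi_1$ and $n$. In particular, $\Phi$ maps $\Theta$ to itself and is naturally isomorphic to $\op_\varepsilon$ on each $\Theta_n$. These isomorphisms are unique, since objects of $\Theta$ have no nontrivial automorphisms, so they assemble to an isomorphism on $\Theta$. Then
\[ (\Phi X)(\op_\varepsilon\theta)\simeq\Map(\Phi\theta,\Phi X)\simeq X(\theta) \]
naturally in $X$ and $\theta$, which shows that $\Phi\simeq\op_\varepsilon$.

Different sequences $\varepsilon$ give non-isomorphic functors on $\Theta$. By density, the automorphisms of $\Phi$ are those of its restriction to $\Theta$, and these are trivial.
\end{proof}

\subsection{The failure of unicity}

For an infinite cardinal $\kappa$, say that $X$ is \emph{$\kappa$-small} if each of its iterated hom objects has fewer than $\kappa$ equivalence classes of objects. Every $X$ is $\kappa$-small for all large enough $\kappa$.

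\begin{theorem}\label{proper}
For any infinite cardinal $\lambda$, there is a proper class of theories of $(\infty,\infty)$-categories which contain all $\lambda$-small objects, and no two of which are equivalent as $\infty$-categories.
\end{theorem}

We construct these theories by nullifying a higher category which is visible only to large targets, much as one does in classical localization theory with large simple groups.

For a category $\mathcal C$ with finite limits, Haugseng \cite{spans} constructs $(\infty,n)$-categories $\Span_n(\mathcal C)$ of iterated spans. The hom object from $x$ to $x'$ is $\Span_{n-1}(\mathcal C_{/x\times x'})$, and discarding the non-invertible $n$-cells gives $\Span_{n-1}(\mathcal C)$. They thus define an object $\Span(\mathcal C)$ of $\Cat_\omega$, with hom objects $\Span(\mathcal C_{/x\times x'})$. Let $\mathcal C$ be the category of sets of cardinality at most $\kappa$, let $A_\kappa=\Span(\mathcal C)$, and let $\mathcal A_\kappa$ be a set of representatives for the iterated hom objects of $A_\kappa$. Each of them has the form $\Span(\mathcal C_{/Z})$, and in particular is nonempty.

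Say that $Y$ is \emph{$B$-null} if the inclusion of constant functors $\ob Y\rightarrow\Map(B,Y)$ is an equivalence.

\begin{lemma}\label{null}
Let $B$ be in $\mathcal A_\kappa$. Then $Y$ is $B$-null if and only if every functor $B\rightarrow Y$ inverts all cells of positive dimension.
\end{lemma}

\begin{proof}
Constant functors invert all such cells. For the converse, recall that the inclusion $\ob Y\rightarrow Y$ of the maximal subspace is a monomorphism, and that a functor factors through it exactly when it inverts all cells of positive dimension. So it suffices to prove that every space is $B$-null.

The reflection $|-|\colon\Cat_\omega\rightarrow\Spc$ preserves finite products, since $\Theta$ is a strict test category \cite{cm}. Change of base along it is left adjoint to the inclusion $\Cat(\Spc)\rightarrow\Cat_\omega$. Now in $B=\Span(\mathcal C_{/Z})$, every hom object out of the empty set is $\Span(\mathcal C_{/\varnothing})$, which is terminal. The change of base of $B$ is therefore an $(\infty,1)$-category with an initial object, and so $|B|$ is contractible.
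\end{proof}

\begin{lemma}\label{small}
If $B$ is in $\mathcal A_\kappa$ and $Y$ is $\kappa$-small, then $Y$ is $B$-null.
\end{lemma}

\begin{proof}
We verify the condition of Lemma \ref{null} for a functor $F\colon B\rightarrow Y$. The hypotheses pass to hom objects, so it is enough to show that $F$ inverts $1$-cells.

Let $e$ be an endomorphism of an object $x$ of $B$, given by a span $x\leftarrow w\rightarrow x$. Let $z$ be the coproduct of $\kappa$ copies of $x$, and let $t_i\colon x\rightarrow z$ be the span given by the inclusion of the $i$th copy. For $i\neq j$, let $r_{ij}\colon z\rightarrow x$ be the span $z\leftarrow x\amalg w\rightarrow x$ which is the identity over the $i$th copy and $e$ over the $j$th. Then
\[ r_{ij}\circ t_i\simeq\id_x\qquad\text{and}\qquad r_{ij}\circ t_j\simeq e. \]
Since $Y(Fx,Fz)$ has fewer than $\kappa$ equivalence classes of objects, we have $Ft_i\simeq Ft_j$ for some $i\neq j$. Hence $Fe\simeq\id$.

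Now given any $f\colon x\rightarrow x'$, choose some $g\colon x'\rightarrow x$. Both $F(gf)$ and $F(fg)$ are equivalent to identities, so $Ff$ is invertible.
\end{proof}

Let $\T_\kappa$ consist of the objects all of whose iterated hom objects are $B$-null for every $B$ in $\mathcal A_\kappa$.

\begin{prop}\label{tkappa}
The subcategory $\T_\kappa$ is a theory of $(\infty,\infty)$-categories. It contains all $\kappa$-small objects, and it does not contain $A_\kappa$.
\end{prop}

\begin{proof}
An object is local for $\Sigma^kB\rightarrow C_k$ if and only if its $k$-fold hom objects are $B$-null. This proves condition (1), and condition (2) follows from Lemma \ref{null}.

For (3), the hom objects of an object of $\T_\kappa$ are in $\T_\kappa$ by definition. Conversely, suppose that the hom objects of $X$ are in $\T_\kappa$, and let $F\colon B\rightarrow X$ be a functor with $B$ in $\mathcal A_\kappa$. The hom objects of $B$ are in $\mathcal A_\kappa$, so each functor $B(x,x')\rightarrow X(Fx,Fx')$ is constant. Thus $F$ inverts all cells of dimension at least $2$, and it takes every endomorphism to a $1$-cell equivalent to an identity. As at the end of the proof of Lemma \ref{small}, it also inverts all $1$-cells. By Lemma \ref{null}, $X$ is in $\T_\kappa$.

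The $\kappa$-small objects are in $\T_\kappa$ by Lemma \ref{small}. The identity functor of $A_\kappa$ does not invert the empty span from a point to itself, so $A_\kappa$ is not in $\T_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
By transfinite recursion, choose a cardinal $\kappa_\alpha\geq\lambda$ for each ordinal $\alpha$, so that $A_{\kappa_\beta}$ is $\kappa_\alpha$-small for all $\beta<\alpha$. Each $\T_{\kappa_\alpha}$ is a theory containing the $\lambda$-small objects, by Proposition \ref{tkappa}.

Suppose that $\T_{\kappa_\alpha}$ and $\T_{\kappa_\beta}$ are equivalent, with $\beta<\alpha$. By Theorem \ref{omegaeq}, some $\op_\varepsilon$ carries the first onto the second. The object $\op_\varepsilon A_{\kappa_\beta}$ is $\kappa_\alpha$-small, so it lies in $\T_{\kappa_\alpha}$. Then $A_{\kappa_\beta}$ lies in $\T_{\kappa_\beta}$, which contradicts Proposition \ref{tkappa}.
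\end{proof}

\begin{remark}
Since the iterated hom objects of $A_\kappa$ are nonempty, all of its cells are coinductively invertible in the sense used in \cite{hl}, \cite{orw1}. So each $\T_\kappa$ contains the objects in which every coinductively invertible cell is invertible. We do not know whether the theories consisting only of such objects also form a proper class.
\end{remark}

\begin{thebibliography}{99}

\bibitem{agg} D.~Ara, M.~Groth, and J.J.~Guti\'errez, On autoequivalences of the $(\infty,1)$-category of $\infty$-operads, \emph{Math.\ Z.} 281 (2015).

\bibitem{bsp} C.~Barwick and C.~Schommer-Pries, On the unicity of the theory of higher categories, \emph{J.\ Amer.\ Math.\ Soc.} 34 (2021).

\bibitem{br1} J.E.~Bergner and C.~Rezk, Comparison of models for $(\infty,n)$-categories, I, \emph{Geom.\ Topol.} 17 (2013).

\bibitem{br2} J.E.~Bergner and C.~Rezk, Comparison of models for $(\infty,n)$-categories, II, \emph{J.\ Topol.} 13 (2020).

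\bibitem{cm} D.-C.~Cisinski and G.~Maltsiniotis, La cat\'egorie $\Theta$ de Joyal est une cat\'egorie test, \emph{J.\ Pure Appl.\ Algebra} 215 (2011).

\bibitem{gh} D.~Gepner and R.~Haugseng, Enriched $\infty$-categories via non-symmetric $\infty$-operads, \emph{Adv.\ Math.} 279 (2015).

\bibitem{ghe} D.~Gepner and H.~Heine, Homotopy posets, Postnikov towers, and hypercompletions of $\infty$-categories, arXiv:2603.09903.

\bibitem{gol} Z.~Goldthorpe, Homotopy theories of $(\infty,\infty)$-categories as universal fixed points with respect to weak enrichment, \emph{Int.\ Math.\ Res.\ Not.} (2023).

\bibitem{rect} R.~Haugseng, Rectification of enriched $\infty$-categories, \emph{Algebr.\ Geom.\ Topol.} 15 (2015).

\bibitem{spans} R.~Haugseng, Iterated spans and classical topological field theories, \emph{Math.\ Z.} 289 (2018).

\bibitem{heine} H.~Heine, An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action, \emph{Adv.\ Math.} 417 (2023).

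\bibitem{hl} S.~Henry and F.~Loubaton, An inductive model structure for strict $\infty$-categories, 2025.

\bibitem{hinich} V.~Hinich, Yoneda lemma for enriched $\infty$-categories, \emph{Adv.\ Math.} 367 (2020).

\bibitem{lou} F.~Loubaton, Categorical theory of $(\infty,\omega)$-categories, arXiv:2406.05425.

\bibitem{ha} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{mac} A.W.~Macpherson, The operad that co-represents enrichment, \emph{Homology Homotopy Appl.} 23 (2021).

\bibitem{orw1} V.~Ozornova, M.~Rovelli, and T.~Walde, Cores and localizations of $(\infty,\infty)$-categories, arXiv:2603.11005.

\bibitem{orw2} V.~Ozornova, M.~Rovelli, and T.~Walde, Models of $n$-dimensional categories as $n\to\infty$, arXiv:2610.38698.

\bibitem{rezk} C.~Rezk, A cartesian presentation of weak $n$-categories, \emph{Geom.\ Topol.} 14 (2010).

\bibitem{street} R.~Street, Fibrations in bicategories, \emph{Cahiers Topologie G\'eom.\ Diff\'erentielle} 21 (1980).

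\bibitem{toen} B.~To\"en, Vers une axiomatisation de la th\'eorie des cat\'egories sup\'erieures, \emph{$K$-Theory} 34 (2005).

\end{thebibliography}

\end{document}
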